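\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LP}{\operatorname{LP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Transformable and positive definite measures]{The decomposition problem for Fourier transformable measures on locally compact Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

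\begin{abstract}
The Fourier transformation of unbounded measures, introduced by Argabright and Gil de Lamadrid in 1974, is the basic tool of mathematical diffraction theory. A question going back to their memoir asks whether every Fourier transformable measure is a linear combination of positive definite measures.

We answer this question for all locally compact Abelian groups: the decomposition is always possible if and only if the group is compact or discrete. On every other group it fails for a positive almost periodic function. On the real line it also fails for a positive Fourier quasicrystal, and for a positive weighted Dirac comb of finite local complexity.

We also rewrite the question as an extremal problem for positive definite functions in a Wiener amalgam space, prove strong duality for it, and construct test functions that make its value infinite.
\end{abstract}
\maketitle

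\section{Introduction}

By Bochner's theorem and the Jordan decomposition, a function on a locally compact Abelian (LCA) group is a Fourier--Stieltjes transform precisely when it is a linear combination of continuous positive definite functions. In their memoir \cite{AG}, Argabright and Gil de Lamadrid extended the Fourier transformation to a class of unbounded measures. This class contains the finite measures, the Dirac combs of lattices and all positive definite measures; see also Berg, Forst \cite{BF}.

Their theory later became the standard language of aperiodic order, where the diffraction of a structure is defined as the transform of a positive definite measure. We refer to Baake, Grimm \cite{BG} and Moody, Strungaru \cite{MS}, and for recent accounts to Feichtinger \cite{Fe} and Korfanty \cite{Kor}. The linear span of the positive definite measures is itself a working space of the subject, see Lenz, Strungaru \cite{LS}.

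For an LCA group $G$ and $u\in C_c(G)$ we write $\wt u(x):=\overline{u(-x)}$ and $\check u(\chi):=\int_G u(x)\chi(x)\dd x$, where $\chi\in\ft G$. All measures are complex Radon measures, that is, continuous linear functionals on $C_c$.

\begin{definition}\label{def:main}
A measure $\mu$ on $G$ is \textbf{Fourier transformable} if there is a measure $\ft\mu$ on $\ft G$ such that for every $u\in C_c(G)$ we have $\check u\in L^2(|\ft\mu|)$ and
\[
\langle u\star\wt u,\mu\rangle=\int_{\ft G}|\check u|^2\dd\ft\mu .
\]
A measure $\gamma$ is \textbf{positive definite} if $\langle u\star\wt u,\gamma\rangle\ge0$ for every $u\in C_c(G)$. The linear span of the positive definite measures is denoted by $\LP(G)$.
\end{definition}

Every element of $\LP(G)$ is transformable. The problem left open in \cite{AG} is the converse: \emph{does every Fourier transformable measure belong to $\LP(G)$?}

The classical proof does not carry over, because the positive and negative parts of $\ft\mu$ need not be transforms of measures. This alone decides nothing, since one is free to add the same positive measure to both parts. The answer is easily seen to be affirmative for compact groups, for discrete groups and for finite measures. The strongest general result known to us is due to Strungaru \cite{St}, who obtained an affirmative answer for measures supported in a Meyer set. To our knowledge the problem has remained open even for $G=\RR$. We prove the following.

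\begin{theorem}\label{thm:main}
Let $G$ be an LCA group. Every Fourier transformable measure on $G$ belongs to $\LP(G)$ if and only if $G$ is compact or discrete.

If $G$ is neither compact nor discrete, then there is a positive Bohr almost periodic function $h$ such that $h(x)\dd x$ is transformable, its transform has locally finite support, and $h(x)\dd x\notin\LP(G)$.
\end{theorem}

Diffraction theory is mostly concerned with weighted Dirac combs, and one may hope that discreteness and positivity restore the decomposition. They do not.

\begin{theorem}\label{thm:line}
There are positive, translation bounded, Fourier transformable measures $\mu\notin\LP(\RR)$ of each of the following two kinds.
\begin{enumerate}[(a)]
\item Both $\mu$ and $\ft\mu$ have locally finite support. In particular, $\mu$ is a Fourier quasicrystal.
\item $\mu=\sum_{j\ge1} w_j\delta_{x_j}$, where $x_{j+1}-x_j\to+\infty$.
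\end{enumerate}
\end{theorem}

The support $\Lambda$ in (b) has finite local complexity, which means that $\Lambda-\Lambda$ is locally finite. So the Meyer condition in Strungaru's theorem cannot be weakened to this property. Both examples extend to $\RR^d$, see Remark \ref{rem:Rd}.

Our duality result, Theorem \ref{thm:dual}, is modeled on the treatment of Delsarte's problem by Berdysheva, Farkas, Ga\'al, Ramabulana and R\'ev\'esz \cite{BFGRR}, which builds on Ga\'al, R\'ev\'esz \cite{GR}. Their idea is to work in the Wiener amalgam space, whose dual consists of the translation bounded measures. The existence of a positive definite measure with prescribed order properties then becomes equivalent to an inequality for positive definite functions, and this is decided by explicitly constructed test functions. We prove a similar equivalence for the problem of finding a positive definite $\gamma$ with $\ft\gamma\ge|\ft\mu|$. Two changes are needed. We use weighted amalgam norms, since positive definite measures need not be translation bounded. Also, only one cone occurs in our problem, so the Hahn--Banach theorem takes the place of their dual cone intersection formula.

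Several further ingredients are classical. The averaging in Section \ref{sec:test} resembles the shattering arguments of Vapnik, Chervonenkis \cite{VC}, and the flat measures used there are those of Shapiro and Rudin \cite{Ru}. Building a Fourier quasicrystal from periodic pieces with growing gaps on both sides is an idea of Kolountzakis \cite{Ko}, following Lev, Olevskii \cite{LO}. Amplifying a small gain in norm by lacunary products is familiar from the majorant problem, see Bachelis \cite{Ba}.

Section \ref{sec:fa} isolates the functional analytic step. In Section \ref{sec:back} we collect the necessary harmonic analysis and prove the duality result, Theorem \ref{thm:dual}, which characterizes $\LP(G)$. The test functions are constructed in Section \ref{sec:test}. Section \ref{sec:groups} contains the proof of Theorem \ref{thm:main}, together with a new sufficient condition for membership in $\LP(G)$. Theorem \ref{thm:line} is proved in Section \ref{sec:line}.

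\section{The functional analysis approach}\label{sec:fa}

Let $E$ be a real normed space, let $C\subseteq E$ be a convex cone containing $0$, and let $\ell:C\to[0,\infty)$ be additive and positively homogeneous. We do not assume that $\ell$ is continuous. Put
\begin{align*}
\alpha&:=\sup\{\ell(f):f\in C,\ \|f\|\le1\},\\
\beta&:=\inf\{\|\varphi\|:\varphi\in E',\ \varphi\ge\ell\text{ on }C\},
\end{align*}
with $\inf\emptyset=\infty$. The following is a case of the Mazur--Orlicz theorem \cite{MO}.

\begin{lemma}\label{lem:HB}
We have $\alpha=\beta$, and the infimum is attained if it is finite.
\end{lemma}

\begin{proof}
Clearly $\alpha\le\beta$. Suppose that $\alpha<\infty$, and set
\[
p(g):=\inf_{f\in C}\bigl(\alpha\|g+f\|-\ell(f)\bigr)\qquad(g\in E).
\]
Then $-\alpha\|g\|\le p(g)\le\alpha\|g\|$, and $p$ is sublinear. By the Hahn--Banach theorem there is a linear functional $\varphi\le p$. It satisfies $\|\varphi\|\le\alpha$, and for $f\in C$ we have $-\varphi(f)\le p(-f)\le-\ell(f)$.
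\end{proof}

\section{Preliminaries from harmonic analysis on LCA groups}\label{sec:back}

We write both $G$ and $\ft G$ additively and normalize their Haar measures so that Plancherel's theorem holds. We shall use repeatedly that the functions $\check u$ with $u\in C_c(G)$ are dense in $C_0(\ft G)$, and that the transform of $\overline\eta u$ is $\check u(\cdot-\eta)$ for $\eta\in\ft G$.

Fix compact symmetric neighborhoods $U$ of $0$ in $G$ and $V$ of $0$ in $\ft G$. For a measure $\omega$ on $\ft G$ put
\[
\|\omega\|_M:=\sup_{\chi\in\ft G}|\omega|(\chi+V).
\]
The measure is \emph{translation bounded} if this quantity is finite. On $G$ we use the same notation with $U$ in place of $V$. The total variation of a finite measure $\rho$ is denoted by $\|\rho\|$.

\subsection{Transformable measures}

We need two facts from \cite[Chapters 2 and 4]{AG}. First, the measure $\ft\mu$ in Definition \ref{def:main} is unique and translation bounded. Second, a measure is positive definite if and only if it is transformable and its transform is positive.

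The following examples are standard. If $\rho$ is a finite measure on $\ft G$ and $\check\rho(x):=\int\chi(x)\dd\rho(\chi)$, then $\check\rho(x)\dd x$ has transform $\rho$. A finite measure $\nu$ on $G$ is transformable, and $\ft\nu$ has the density $\chi\mapsto\int\overline\chi\dd\nu$. In particular $\ft{\delta_0}$ is Haar measure. If $\mu$ is transformable, then so are its translates, its products with characters, and $\overline\mu$. The transform of $\overline\mu$ is the reflection of $\overline{\ft\mu}$.

The next lemma is known (compare Robertson, Thornett \cite{RT}), and we include the short proof.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item For each $u\in C_c(G)$ there is a constant $C_u$ such that $\int|\check u|^2\dd|\omega|\le C_u\|\omega\|_M$ for all measures $\omega$ on $\ft G$.
\item If $\omega$ is real and translation bounded, and $\int|\check u|^2\dd\omega\ge0$ for all $u\in C_c(G)$, then $\omega\ge0$.
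\item Let $\mu_1,\mu_2,\ldots$ be transformable. If $\sum|\mu_j|$ is locally finite and $\sum|\ft\mu_j|$ is translation bounded, then $\sum\mu_j$ is transformable with transform $\sum\ft\mu_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $k\in C_c(\ft G)$ with $k\ge0$ and $\int k=1$. Choose its support inside $V$ and so small that $\phi(x):=\int k(\chi)\overline{\chi(x)}\dd\chi$ has no zero on $\supp u$. With $v:=u/\phi\in C_c(G)$ we have $\check u=k\star\check v$, hence $|\check u|^2\le k\star|\check v|^2$. Therefore $\int|\check u|^2\dd|\omega|\le\|k\|_\infty\|\omega\|_M\|v\|_2^2$.

(b) Apply the hypothesis to $u\star v$ with $v\in C_c(G)$. By the density of the functions $\check v$, the finite measure $|\check u|^2\omega$ is positive. We may choose $\check u$ to be non-zero at any given point, so $\omega\ge0$.

(c) This follows from (a) by dominated convergence.
\end{proof}

We call $\gamma$ a \emph{majorant} for a positive measure $\omega$ on $\ft G$ if $\gamma$ is a positive definite measure on $G$ and $\ft\gamma\ge\omega$.

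\begin{proposition}\label{prop:major}
A transformable measure $\mu$ belongs to $\LP(G)$ if and only if $|\ft\mu|$ has a majorant. It is a linear combination of translation bounded positive definite measures if and only if it is translation bounded and $|\ft\mu|$ has a translation bounded majorant.
\end{proposition}

\begin{proof}
If $\mu=\sum c_j\gamma_j$ with positive definite $\gamma_j$, then $\sum|c_j|\gamma_j$ is a majorant.

Conversely, let $\gamma$ be a majorant. The measure defined by $\langle f,\wt\mu\rangle:=\overline{\langle\wt f,\mu\rangle}$ has transform $\overline{\ft\mu}$. So $\mu_1:=(\mu+\wt\mu)/2$ and $\mu_2:=(\mu-\wt\mu)/(2i)$ have transforms $\Re\ft\mu$ and $\Im\ft\mu$. Thus $\gamma+\mu_1$ and $\gamma+\mu_2$ are positive definite, and
\[
\mu=(\gamma+\mu_1)+i(\gamma+\mu_2)-(1+i)\gamma .
\]
Both constructions preserve translation boundedness.
\end{proof}

\subsection{Amalgam norms and the dual problem}

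A \emph{weight} is a continuous even function $w:G\to[1,\infty)$. For $f\in C_c(G)$ and a measure $\gamma$ on $G$ put
\[
\|f\|_w:=\int_G w(x)\sup_{x+U}|f|\dd x,\qquad
\|\gamma\|_w^*:=\sup\{|\langle f,\gamma\rangle|:\|f\|_w\le1\}.
\]
For $w\equiv1$ we write $\|f\|_X$. This is an equivalent norm on the amalgam space $X$ used in \cite{BFGRR}.

A linear functional on $C_c(G)$ that is bounded with respect to $\|\cdot\|_w$ is a measure, and it is translation bounded if $w\equiv1$. In the other direction, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\langle|f|,|\gamma|\rangle\le\frac1{|U|}\int_G|\gamma|(x+U)\,\sup_{x+U}|f|\dd x ,
\end{equation}
where $|U|$ is the Haar measure of $U$. Convolving $|\gamma|$ with a function in $C_c(G)$ that dominates $\mathbf 1_U$, and symmetrizing, we see that $\|\gamma\|_w^*<\infty$ for some weight $w$. If $\gamma$ is translation bounded, then $w\equiv1$ will do.

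Let $P$ be the cone of finite sums of functions $u\star\wt u$ with $u\in C_c(G)$.

\begin{theorem}\label{thm:dual}
Let $\omega$ be a positive translation bounded measure on $\ft G$ and let $w$ be a weight. Then the ``primal'' extremal problem
\[
\alpha_w(\omega):=\sup\Bigl\{\int_{\ft G}\check f\dd\omega:f\in P,\ \|f\|_w\le1\Bigr\}
\]
and the dual problem
\[
\beta_w(\omega):=\inf\{\|\gamma\|_w^*:\gamma\text{ is a majorant for }\omega\}
\]
have the same value, and the infimum is attained if it is finite. Consequently, a transformable measure $\mu$ belongs to $\LP(G)$ if and only if $\alpha_w(|\ft\mu|)<\infty$ for some weight $w$.
\end{theorem}

\begin{proof}
For a majorant $\gamma$ and $f\in P$ we have
\begin{equation}\label{eq:weak}
\int\check f\dd\omega\le\int\check f\dd\ft\gamma=\langle f,\gamma\rangle .
\end{equation}
Hence $\alpha_w\le\beta_w$.

Suppose that $\alpha_w<\infty$. We apply Lemma \ref{lem:HB} to the real space $E:=\{f\in C_c(G):\wt f=f\}$, the cone $P$ and $\ell(f):=\int\check f\dd\omega$, which is finite by Lemma \ref{lem:basic}(a). The resulting functional $\varphi$ extends to a complex linear functional $\gamma$ on $C_c(G)=E\oplus iE$. Since $\Re\langle f,\gamma\rangle=\varphi((f+\wt f)/2)$ and $\|\wt f\|_w=\|f\|_w$, we get $\|\gamma\|_w^*\le\alpha_w$. So $\gamma$ is a measure, and
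\[
\langle u\star\wt u,\gamma\rangle\ge\int|\check u|^2\dd\omega\ge0\qquad(u\in C_c(G)).
\]
Thus $\gamma$ is positive definite, and $\ft\gamma\ge\omega$ by Lemma \ref{lem:basic}(b).

The last assertion follows from Proposition \ref{prop:major}, because every measure has finite norm $\|\cdot\|_w^*$ for some weight $w$.
\end{proof}

\section{A family of test functions}\label{sec:test}

We now look for translation bounded measures $\omega$ with $\alpha_w(\omega)=\infty$ for every weight. The idea is that the transform of a positive definite measure cannot contain every pattern of heavy peaks.

\begin{definition}\label{def:words}
Let $T\subseteq V$ be finite, let $W$ be a neighborhood of $0$ in $\ft G$, let $n\in\NN$ and $m>0$. A positive measure $\omega$ on $\ft G$ \textbf{carries all words} of length $n$ over $T$, with mass $m$ and accuracy $W$, if there are $\eta_1,\ldots,\eta_n\in\ft G$ with the following property. For every $(t_1,\ldots,t_n)\in T^n$ there is $\zeta\in\ft G$ such that
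\[
\omega(\zeta+\eta_i+t_i+W)\ge m\qquad(i=1,\ldots,n).
\]
\end{definition}

Fix $u\in C_c(G)$ with $|\check u|^2\ge2$ on $V$, and put $g_*:=u\star\wt u$.

\begin{proposition}\label{prop:key}
For every non-empty finite set $T\subseteq V$ there are a compact neighborhood $W_T\subseteq V$ of $0$ and a function $0\le H_T\in C_c(G)$ with the following property. If $\omega$ carries all words of length $n$ over $T$ with mass $m$ and accuracy $W_T$, then every majorant $\gamma$ for $\omega$ satisfies
\begin{equation}\label{eq:key}
m\le\frac{\langle|g_*|,|\gamma|\rangle}{|T|}+\frac{\langle H_T,|\gamma|\rangle}{\sqrt n}.
\end{equation}
\end{proposition}

\begin{proof}
Take bump functions of height $0.9$ at the points of $T$, with disjoint supports, and approximate them uniformly. This gives $v_t\in C_c(G)$ for $t\in T$ with
\[
|\check v_t(t)|^2>\tfrac12,\qquad\sum_{t\in T}|\check v_t|^2\le1\ \text{ on }\ft G .
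\]
Let $g_t\in P$ be the convolution square of $u\star v_t$, so that $\check g_t=|\check u|^2|\check v_t|^2$. Since $\check g_t(t)>1$, we can choose $W_T$ such that $\check g_t\ge1$ on $t+W_T$ for all $t\in T$. Put
\[
H_T:=\max_{t\in T}|g_t|,\qquad g:=\frac1{|T|}\sum_{t\in T}g_t .
\]
Then $0\le\check g\le\check g_*/|T|$. As $\ft\gamma\ge0$, for every $\chi\in\ft G$ we obtain
\begin{equation}\label{eq:mean}
0\le\langle\overline\chi g,\gamma\rangle\le\frac1{|T|}\langle\overline\chi g_*,\gamma\rangle\le\frac{\langle|g_*|,|\gamma|\rangle}{|T|}.
\end{equation}

Given a word $(t_1,\ldots,t_n)$, take the corresponding $\zeta$ and consider the test function
\[
f(x):=\frac1n\sum_{i=1}^n\overline{\zeta(x)\eta_i(x)}\,g_{t_i}(x).
\]
It belongs to $P$, and $\int\check f\dd\omega\ge m$. Write $g_{t_i}=g+(g_{t_i}-g)$. From \eqref{eq:weak} and \eqref{eq:mean} we get
\[
m\le\frac{\langle|g_*|,|\gamma|\rangle}{|T|}
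+\int_G\Bigl|\frac1n\sum_{i=1}^n\overline{\eta_i(x)}\bigl(g_{t_i}(x)-g(x)\bigr)\Bigr|\dd|\gamma|(x).
\]
The character $\zeta$ has disappeared, so we may average this inequality over all words. If $t_1,\ldots,t_n$ are chosen independently and uniformly from $T$, then for fixed $x$ the summands are independent, with mean zero and variance at most $H_T(x)^2$. The expectation of the integrand is therefore at most $H_T(x)/\sqrt n$, which proves \eqref{eq:key}.
\end{proof}

\begin{corollary}\label{cor:no}
Let $\tau_1,\tau_2,\ldots$ be distinct points of $V$. Put $T_n:=\{\tau_1,\ldots,\tau_n\}$ and $W_n:=W_{T_1}\cap\cdots\cap W_{T_n}$, and let $m>0$. If for every $n$ the measure $\omega$ carries all words of length $n$ over $T_n$ with mass $m$ and accuracy $W_n$, then $\omega$ has no majorant.
\end{corollary}

\begin{proof}
A majorant would satisfy \eqref{eq:key} with $T=T_J$ whenever $n\ge J$. Letting first $n\to\infty$ and then $J\to\infty$ gives $m\le0$.
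\end{proof}

It remains to realize such an $\omega$ as $|\ft\mu|$. For this we replace each peak by a signed measure whose inverse transform is small.

\begin{lemma}[Rudin--Shapiro measures]\label{lem:flat}
Suppose that $\ft G$ is not discrete. For every neighborhood $W$ of $0$ and every $\ve>0$ there is a finitely supported measure $\rho$ on $W$ with $\|\rho\|=1$ and $\|\check\rho\|_\infty\le\ve$. If $\ft G=\RR$, the support may be taken in $\QQ\cap[0,\delta)$ for any $\delta>0$.
\end{lemma}

\begin{proof}
Every neighborhood of $0$ is infinite. So for each $k$ we can choose, one after another, points $\xi_1,\ldots,\xi_k$ whose $2^k$ subsums are distinct and lie in $W$. On the line we take them small, positive and rational. Start from $\rho_0=\rho_0'=\delta_0$ and put
\[
\rho_j:=\rho_{j-1}+\delta_{\xi_j}\star\rho'_{j-1},\qquad
\rho'_j:=\rho_{j-1}-\delta_{\xi_j}\star\rho'_{j-1}.
\]
Then $\|\rho_k\|=2^k$, while $|\check\rho_k|^2+|\check\rho_k'|^2=2^{k+1}$ by the parallelogram law. Take $\rho:=2^{-k}\rho_k$ with $k$ large.
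\end{proof}

\section{The decomposition problem on LCA groups}\label{sec:groups}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu$ be transformable. If $G$ is discrete, then $\ft G$ is compact and $|\ft\mu|$ is finite, so its inverse transform is a majorant. If $G$ is compact, then $\ft G$ is discrete and the translation bounded measure $|\ft\mu|$ is at most a multiple of Haar measure. Hence a multiple of $\delta_0$ is a majorant. In both cases $\mu\in\LP(G)$ by Proposition \ref{prop:major}.

Now suppose that $G$ is neither compact nor discrete, so that the same holds for $\ft G$. Then $V$ is infinite, and we fix $\tau_j$, $T_n$, $W_n$ as in Corollary \ref{cor:no}. Write $kV$ for the sum of $k$ copies of $V$.

Since $\ft G$ is not compact, there is a sequence $\eta_1,\eta_2,\ldots$ with $\eta_i-\eta_j\notin6V$ for $i\ne j$. For each $n$ and each word $(t_1,\ldots,t_n)\in T_n^n$ we choose $\zeta\in\ft G$ and form the $n$ points $\zeta+\eta_i+t_i$, which we say have \emph{level} $n$. Treating the words one at a time, and taking each $\zeta$ outside a suitable compact set, we arrange that no two of all these points have their difference in $4V$. Enumerate them as $\chi_1,\chi_2,\ldots$. Every translate of $V$ then meets at most one of the sets $\chi_s+V$.

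If $\chi_s$ has level $n$, use Lemma \ref{lem:flat} to choose $\rho_s$ supported in $W_n$, with $\|\rho_s\|=1$ and $\|\check\rho_s\|_\infty\le2^{-s}$. Put
\begin{equation}\label{eq:h}
h_0(x):=\sum_{s\ge1}\chi_s(x)\check\rho_s(x),\qquad
\sigma:=\sum_{s\ge1}\delta_{\chi_s}\star\rho_s .
\end{equation}
The function $h_0$ is a uniform limit of trigonometric polynomials, and $|h_0|\le1$. The measure $\sigma$ has locally finite support, and $\|\sigma\|_M\le1$. By Lemma \ref{lem:basic}(c), $h_0(x)\dd x$ is transformable with transform $\sigma$.

For every $n$, the measure $|\sigma|$ carries all words of length $n$ over $T_n$ with mass $1$ and accuracy $W_n$. By Corollary \ref{cor:no} and Proposition \ref{prop:major}, $h_0(x)\dd x\notin\LP(G)$.

Finally, $\Re h_0$ and $\Im h_0$ are transformable, their transforms have locally finite support, and at least one of them is not in $\LP(G)$. Adding the positive definite constant $2$ to that one gives the required function $h$.
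\end{proof}

\begin{remark}[Transforms of positive definite measures]
Integrating \eqref{eq:h} term by term gives
\[
\langle k\star\wt k,\ft h\,\rangle=\int_G|\check k(-x)|^2h(x)\dd x\ge0\qquad(k\in C_c(\ft G)).
\]
So $\ft h$ is a translation bounded positive definite measure on $\ft G$, and its transform is $h(-x)\dd x\notin\LP(G)$. Thus the Fourier transformation does not preserve the class $\LP$, even among measures that can be transformed twice.
\end{remark}

The proof used infinitely many peaks of a fixed mass. The next result shows that this cannot be avoided, and also that the weights in Theorem \ref{thm:dual} are needed. We say that a measure $\omega$ \emph{vanishes at infinity} if $|\omega|(\chi+V)\to0$ as $\chi$ leaves the compact subsets of $\ft G$.

\begin{theorem}\label{thm:vanish}
Let $G$ be a $\sigma$-compact LCA group.
\begin{enumerate}[(a)]
\item If $\mu$ is transformable and $\ft\mu$ vanishes at infinity, then $\mu\in\LP(G)$.
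\item If $G$ is neither compact nor discrete, then there is an almost periodic function in $\LP(G)$ that is not a linear combination of translation bounded positive definite measures.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $K_1\subseteq K_2\subseteq\cdots$ be compact sets whose interiors cover $G$. Choose $\phi_j$ equal to $1$ on $K_j$, as the convolution of two real even functions in $C_c(G)$. By Lemma \ref{lem:basic}(a) there is $c_j>0$ with $\|\check\phi_j\star\omega\|_\infty\le c_j\|\omega\|_M$ for all $\omega$.

Since $\ft\mu$ vanishes at infinity, we can write $|\ft\mu|=\sum_{j\ge0}\omega_j$ with positive, compactly supported measures $\omega_j$ such that $c_j\|\omega_j\|_M\le2^{-j}$ for $j\ge1$. Put $\gamma_0:=\check\omega_0(x)\dd x$ and
\[
\gamma_j:=(1-\phi_j(x))\,\check\omega_j(x)\dd x+2^{-j}\delta_0\qquad(j\ge1).
\]
For $j\ge1$ we have $\ft\gamma_j=\omega_j+(2^{-j}-\check\phi_j\star\omega_j)\dd\chi\ge\omega_j$. On $K_j$ the measure $\gamma_j$ equals $2^{-j}\delta_0$. Hence $\sum_j\gamma_j$ is a locally finite measure, and it is a majorant for $|\ft\mu|$.

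(b) Repeat the construction \eqref{eq:h} with two changes. At level $J$ use the words over $T_J$ of a length $n_J\ge J^2\|H_{T_J}\|_X^2$, and multiply the measures $\rho_s$ of this level by $J^{-1/2}$. Now $\sigma$ vanishes at infinity, so $h_0\in\LP(G)$ by (a). If $|\sigma|$ had a translation bounded majorant $\gamma$, then \eqref{eq:key} and \eqref{eq:fubini} would give $J^{-1/2}\le C_\gamma/J$ for all $J$, which is impossible. Proposition \ref{prop:major} completes the proof.
\end{proof}

\section{Weighted Dirac combs on the line}\label{sec:line}

Let $G=\ft G=\RR$ and $U=V=[-1,1]$. We write $e(t):=e^{2\pi it}$ and $\delta_S:=\sum_{x\in S}\delta_x$. Take $\tau_j:=2^{-j-2}$, and let $T_n$, $W_n$ be as in Corollary \ref{cor:no}.

For each $n\ge1$ choose a periodic sequence $(t^n_s)_{s\in\ZZ}$ in $T_n$ in which every word of length $n$ occurs as a block of consecutive terms. Put
\[
\Xi_n:=\{2^{n+2}(2s+1)+t_s^n:s\in\ZZ\}.
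\]
This is a periodic set of rational numbers, and we fix an integer period $Q_n>2n+4$. The integers $2^{n+2}(2s+1)$ are distinct multiples of $8$ as $n$ and $s$ vary.

Choose $0<r_n<\tau_n/2$ with $[-r_n,r_n]\subseteq W_n$, and for $\xi\in\Xi_n\cup(-\Xi_n)$ put $I_\xi:=[\xi-r_n,\xi+r_n]$. All these intervals are pairwise disjoint and contain no integer. An interval of length $2$ meets at most two of them, and those of level $n$ do not meet $[-n,n]$.

Taking $\eta_i=2^{n+3}i$ in Definition \ref{def:words}, we obtain from Corollary \ref{cor:no} and Proposition \ref{prop:major} that, for transformable $\mu$,
\begin{equation}\label{eq:crit}
|\ft\mu|(I_\xi)\ge\tfrac12\ \text{ for all }\xi\in\bigcup_n\Xi_n
\quad\Longrightarrow\quad\mu\notin\LP(\RR).
\end{equation}

\subsection{A positive Fourier quasicrystal}

By a \emph{rational comb} we mean a measure that has an integer period and finitely many atoms per period, all at rational points. By Poisson's summation formula such a measure is transformable, and its transform is again a rational comb.

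\begin{proof}[Proof of Theorem \ref{thm:line}(a)]
We construct real rational combs $\mu_0,\mu_1,\ldots$ such that $\sigma_n:=\mu_0+\cdots+\mu_n$ is positive and its support has density greater than $2n+3$. We start with $\mu_0:=\delta_{\frac14\ZZ}$.

Let $n\ge1$ and suppose that $\sigma_{n-1}$ has been constructed. Put $S:=\supp\sigma_{n-1}$, $Q:=Q_n$ and $F:=\frac1Q\ZZ\cap[-n,n]$. Let $\nu$ be the rational comb with $\ft\nu=\delta_{\Xi_n}$. It is supported in $\frac1Q\ZZ$.

\emph{Step 1: the new points.} Choose an integer period $L$ of $\sigma_{n-1}$ with $(|F|+1)/L<r_n$. Let $\pi$ be the convolution of the measures $\delta_0-e(-x/L)\delta_{1/L}$ for $x\in F$, normalized so that $\|\pi\|=1$. Then $\check\pi$ vanishes on $F+L\ZZ$. So $\check\pi\nu$ is supported in the set
\[
S':=\tfrac1Q\ZZ\setminus(F+L\ZZ).
\]
This set does not meet $[-n,n]$, and its density is at least $Q-1>2n+3$.

\emph{Step 2: a positive background on the new points.} There is a real $L$-periodic measure $\kappa$, supported in $S$, such that the transform of $\theta:=\delta_{S'}-\kappa$ vanishes on $[-n,n]$. Indeed, this amounts to linear conditions at the $2nL+1$ consecutive frequencies $j/L$ with $|j|\le nL$. The set $S$ has more than $(2n+1)L$ points per period, so the Vandermonde system has a solution. The real part of a solution is again a solution. Choose $\ve>0$ so small that
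\[
\ve|\kappa|\le\tfrac12\sigma_{n-1},\qquad
\ve\bigl\|2\delta_{S'}+|\kappa|\bigr\|_M\le2^{-n},\qquad
\ve\|\ft\theta\|_M\le2^{-n-1}.
\]

\emph{Step 3: the peaks.} By Lemma \ref{lem:flat} take $\rho$ supported in $\QQ\cap[0,1/L)$, with $\|\rho\|=1$ and $\|\check\rho\|_\infty$ so small that
\[
\nu':=2\Re(\check\rho\,\check\pi\,\nu)\quad\text{satisfies}\quad|\nu'|\le\tfrac\ve2\delta_{S'} .
\]
The measure $\pi\star\rho$ is supported in $[0,r_n)$. It has total variation $1$, because the translates of $\rho$ that occur in it have disjoint supports. The transform of $\nu'$ is the sum of $\delta_{\Xi_n}\star\pi\star\rho$ and its conjugate reflection. Thus $|\ft{\nu'}|$ has mass $1$ on each $I_\xi$ with $\xi\in\Xi_n\cup(-\Xi_n)$, and no mass elsewhere.

Put $\mu_n:=\nu'+\ve\theta$. Then $\sigma_n\ge\frac12\sigma_{n-1}+\frac\ve2\delta_{S'}$, so $\sigma_n$ is positive with support $S\cup S'$. This completes the induction.

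Since $\|\mu_n\|_M\le2^{-n}$ for $n\ge1$, the measure $\mu:=\sum_{n\ge0}\mu_n$ is positive and translation bounded. The measure $\sum|\ft\mu_n|$ is translation bounded as well, because the peaks lie in the disjoint intervals $I_\xi$ and the remaining parts have summable norms. So $\mu$ is transformable by Lemma \ref{lem:basic}(c).

The $n$th step adds no new point of $[-n,n]$ to the support, and $\ft\mu_n$ vanishes on $[-n,n]$. Hence $\mu$ and $\ft\mu$ have locally finite supports. Finally, $\ft\mu_0$ is supported in $\ZZ$, so $|\ft\mu|(I_\xi)\ge1-\sum_{n\ge1}2^{-n-1}=\frac12$ for all $\xi\in\bigcup_n\Xi_n$. By \eqref{eq:crit}, $\mu\notin\LP(\RR)$.
\end{proof}

\subsection{A comb with gaps tending to infinity}

Here the peaks have to be produced by positive measures whose atoms are far apart.

\begin{lemma}\label{lem:block}
Let $Q\in\NN$, let $\xi_0\in\RR\setminus Q\ZZ$ and let $r,\ve,D>0$. Denote by $A$ the closed $r$-neighborhood of $\{\pm\xi_0\}+Q\ZZ$. There is a finitely supported positive measure $\nu$ on $\frac1Q\ZZ$, with atoms at least $D$ apart, such that
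\[
\int_0^Q|\ft\nu(\xi)|\dd\xi=2,\qquad\int_{[0,Q]\setminus A}|\ft\nu(\xi)|\dd\xi<\ve .
\]
\end{lemma}

\begin{proof}
Let $K(\xi):=\sum_{|j|<M}(1-|j|/M)e(j\xi/Q)$ be the Fej\'er kernel, and put
\begin{align*}
\psi(\xi)&:=\sum_{|j|<M}\Bigl(1-\frac{|j|}M\Bigr)\Bigl(1-\cos\frac{2\pi j\xi_0}Q\Bigr)\Bigl(1-\cos\frac{2\pi j\xi}Q\Bigr)\\
&\phantom{:}=\text{const}-K(\xi)+\tfrac12K(\xi-\xi_0)+\tfrac12K(\xi+\xi_0).
\end{align*}
We have $K\ge0$ and $K(0)=M$, and $K=O(1/M)$ away from $Q\ZZ$. So for large $M$ the value $\psi(\xi_0)$ exceeds the supremum of $\psi$ outside $A$. Consequently, for large $\lambda$, the part of $\int_0^Qe^{\lambda\psi}$ that comes from outside $A$ is less than the fraction $\ve/2$ of the whole. Note that
\[
\lambda\psi(\xi)=\sum_h\lambda_h\sin^2(\pi h\xi)
\]
is a finite sum over $h\in\frac1Q\ZZ$ with coefficients $\lambda_h\ge0$.

For small $c>0$, the expansion $|1+z|=1+\Re z+\frac12(\Im z)^2+O(|z|^3)$ gives, uniformly in $s$,
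\[
a_c(s):=\int_0^1|1+c\,e(-\vartheta)+c\,e(\vartheta-s)|\dd\vartheta=1+c^2\sin^2(\pi s)+O(c^3).
\]
List each $h$ exactly $\lfloor\lambda_h/c^2\rfloor$ times, and call the resulting sequence $h_1,\ldots,h_k$. As $c\to0$, the product $a(\xi):=\prod_ja_c(h_j\xi)$ tends to $e^{\lambda\psi(\xi)}$ uniformly. Fix $c$ so small that $a$, too, has less than the fraction $\ve/2$ of its integral outside $A$.

For positive integers $N_1,\ldots,N_k$ let $\nu$ be the convolution of the measures $\delta_0+c\,\delta_{N_j}+c\,\delta_{h_j-N_j}$. Then
\[
|\ft\nu(\xi)|=\prod_{j=1}^k\bigl|1+c\,e(-N_j\xi)+c\,e(N_j\xi-h_j\xi)\bigr|.
\]
If $\Phi(\xi,\vartheta)$ is continuous and $1$-periodic in $\vartheta$, and $b$ is bounded and measurable, then the Riemann--Lebesgue lemma yields
\[
\lim_{N\to\infty}\int_0^Qb(\xi)\Phi(\xi,N\xi)\dd\xi=\int_0^Qb(\xi)\int_0^1\Phi(\xi,\vartheta)\dd\vartheta\dd\xi .
\]
Applying this to one factor at a time, we find $\lim_{N_1}\cdots\lim_{N_k}\int_B|\ft\nu|=\int_Ba$ for $B=[0,Q]$ and for $B=[0,Q]\setminus A$. Choose $N_1,N_2,\ldots,N_k$ in this order, each sufficiently large. Then $|\ft\nu|$ has less than the fraction $\ve/2$ of its integral outside $A$, and the atoms of $\nu$ are at least $D$ apart. A positive multiple of $\nu$ has the required properties.
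\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}(b)]
Enumerate $\bigcup_n(\Xi_n\cap[0,Q_n))$ as $\xi_1,\xi_2,\ldots$. If $\xi_s\in\Xi_n$, let $\nu_s$ be given by Lemma \ref{lem:block} with
\[
Q=Q_n,\qquad\xi_0=\xi_s,\qquad r=r_n,\qquad\ve=2^{-s-2},\qquad D=s.
\]
Translation does not change $|\ft\nu_s|$, so we may assume that $\supp\nu_{s+1}$ lies at distance at least $s$ to the right of $\supp\nu_s$. Each atom of $\nu_s$ is at most the mean value of $|\ft\nu_s|$, which is $2/Q_n$. Hence $\mu:=\sum_s\nu_s$ is positive and translation bounded, and the gaps in its support tend to infinity.

The function $|\ft\nu_s|$ is even and $Q_n$-periodic. So its integral over each $I_\xi$ with $\xi\in\{\pm\xi_s\}+Q_n\ZZ$ lies between $1-2^{-s-2}$ and $1$. The rest of $|\ft\nu_s|$ has norm $\|\cdot\|_M$ at most $2^{-s-2}$. Different indices $s$ correspond to disjoint families of intervals $I_\xi$. Therefore $\sum_s|\ft\nu_s|$ is translation bounded, and $\mu$ is transformable by Lemma \ref{lem:basic}(c). For every $\xi\in\bigcup_n\Xi_n$ we get
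\[
|\ft\mu|(I_\xi)\ge1-\sum_{s\ge1}2^{-s-2}=\tfrac34 ,
\]
and \eqref{eq:crit} shows that $\mu\notin\LP(\RR)$.
\end{proof}

\begin{remark}[Higher dimensions]\label{rem:Rd}
Let $\mu$ be either of the measures in Theorem \ref{thm:line}, and put $\mu_d:=\mu\otimes\delta_{\ZZ^{d-1}}$. By Poisson's formula and Lemma \ref{lem:basic}(c), $\mu_d$ is transformable with transform $\ft\mu\otimes\delta_{\ZZ^{d-1}}$. It is a positive Fourier quasicrystal in case (a), and its support has finite local complexity in case (b).

Take a convolution square $\phi$ on $\RR^{d-1}$, supported in $(-1,1)^{d-1}$, with $\phi(0)=1$. For a measure $\gamma$ on $\RR^d$ consider the measure $f\mapsto\langle f\otimes\phi,\gamma\rangle$ on $\RR$. This operation is linear, preserves positive definiteness, and sends $\mu_d$ to $\mu$. Hence $\mu_d\notin\LP(\RR^d)$.
\end{remark}

\end{document}
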